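\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theo}{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemm}[subsubsection]{Lemma}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}
\newtheorem{nota}[subsubsection]{Notations}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\Gamma}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Commutator relations in Galois groups]{Commuting elements and commutator relations\\ in Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
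We show that elements of a Galois group which commute at level $p^{2n-1}$ come from a valuation modulo $p^n$, and that this level is optimal. We recover inertia and decomposition groups modulo $p^n$ without raising the level at all. In the pro-$p$ case we describe all relations of finite length among commutators.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Setup}

Let $p$ be a prime, $R_n=\Z/p^n$ and $R_\infty=\Z_p$. For a field $K$ and $1\le n\le\infty$ put
$$
\G^a_n:=\Hom(K^\times/\pm1,R_n),\qquad
(\sigma\wedge\tau)(x,y):=\sigma(x)\tau(y)-\sigma(y)\tau(x).
$$
Elements $\sigma,\tau\in\G^a_n$ form a \emph{c-pair} if $(\sigma\wedge\tau)(x,1-x)=0$ for all $x\neq0,1$. A subgroup is a \emph{c-group} if any two of its elements form a c-pair. The words \emph{center} and \emph{centralizer} will always refer to this relation. Reduction modulo $p^m$ means composition with $R_n\to R_m$.

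These notions have the following meaning. Suppose that ${\rm char}(K)\ne p$ and that $K$ contains the $2p^n$-th roots of unity (all $p$-power roots of unity, if $n=\infty$). Let $\G$ be the maximal pro-$p$-quotient of the absolute Galois group of $K$ and $\Phi=[\G,\G]\G^{p^n}$. Then $\G^a_n=\G/\Phi$, and c-pairs are the pairs which lift to commuting elements of
$$
\G^c_n:=\G/[\G,\Phi]\G^{2p^n}
$$
(see Section~\ref{sect:galois}). For $n=\infty$ the powers are omitted and we drop the index.

A valuation $v$ of $K$, with valuation ring $\cO_v$ and ideal $\m_v$, has reduced (or minimized) inertia and decomposition groups
$$
I^n_v:=\{\sigma\in\G^a_n\mid\sigma(\cO_v^\times)=0\}\ \subset\
D^n_v:=\{\sigma\in\G^a_n\mid\sigma(1+\m_v)=0\}.
$$
The trivial valuation is allowed.

\subsection*{Main theorems}

Bogomolov and Tschinkel \cite{B}, \cite{BT} proved, for function fields, that a closed c-group $F\subset\G^a$ lies in some $D_v$ and is procyclic modulo $I_v$. Our first result is the optimal form of their theorem at finite level. Their statement follows by letting $n\to\infty$.

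\begin{Theo}\label{thm:level}
Let $K$ be any field, $n<\infty$ and $N\ge 2n-1$. Let $F\subset\G^a_n$ be the reduction of a c-group in $\G^a_N$. Then $K$ has a valuation $v$ such that

$\bullet$ $F\subset D^n_v$;

$\bullet$ $F/(F\cap I^n_v)$ is cyclic.

\noindent
For every $p$ and every $n\ge2$ this fails for $N=2n-2$, already for the rational function field in three variables over $\C$.
\end{Theo}

Thus arbitrary c-groups cannot be understood without raising the level. It turns out that the inertia and decomposition groups themselves can. Following Topaz, we call $v$ \emph{visible} if its value group has no nonzero $p$-divisible convex subgroup, $I^1_v$ is the center of $D^1_v$, and $I^1_v\ne D^1_v$. This is the class $\mathcal V_{K,n}$ of \cite[Remark 1.2]{To1}. It contains the divisorial valuations of function fields of dimension $\ge2$ over algebraically closed fields.

\begin{Theo}\label{thm:nolift}
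Let $n<\infty$ and let $K$ contain the $2p^n$-th roots of unity.
\begin{enumerate}
\item An element $\sigma\in\G^a_n$ lies in $I^n_v$ for some $v$ such that $D^1_v$ is not a c-group iff the centralizer of $\sigma$ is not a c-group modulo $p$.
\item Subgroups $I\subset D$ of $\G^a_n$ are of the form $I^n_v\subset D^n_v$, with $v$ visible, iff $I$ is the center of $D$, $D$ is the centralizer of $I$, $I$ is a free $R_n$-module, and $D$ is not a c-group modulo $p$.
\item A maximal c-group $F\subset\G^a_n$ which is a free $R_n$-module satisfies the conclusion of Theorem~\ref{thm:level}.
\end{enumerate}
In particular, if ${\rm char}(K)\neq p$ then the group $\G^c_n$ alone determines the pairs $I^n_v\subset D^n_v$ for all visible $v$.
\end{Theo}

A c-pair is a relation of length one among commutators. The third result extends the theorem of \cite{BT} to relations of any finite length.

\begin{Theo}\label{thm:rel}
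Let $K$ be a field of characteristic $\neq p$ containing all $p$-power roots of unity. Let $F\subset\G^a$ be the closed subgroup generated by $\sigma_1,\tau_1,\dots,\sigma_g,\tau_g$ and put $\omega=\sum_i\sigma_i\wedge\tau_i$. The following are equivalent:
\begin{enumerate}
\item $[\tilde\sigma_1,\tilde\tau_1]\cdots[\tilde\sigma_g,\tilde\tau_g]=1$ for lifts $\tilde\sigma_i,\tilde\tau_i\in\G^c$;
\item $\omega$ is a finite sum of terms $\iota\wedge\delta$, with $\iota\in I_v$, $\delta\in D_v$ and varying $v$;
\item there exist $e\ge0$ and valuations $v_1,\dots,v_g$ such that
$$
p^e\omega=\sum_{j=1}^g\iota_j\wedge\delta_j,\qquad
\iota_j\in F\cap I_{v_j},\quad\delta_j\in F\cap D_{v_j}.
$$
\end{enumerate}
Already for $g=2$, one cannot always take $e=0$.
\end{Theo}

The closest earlier results are due to Topaz. Building on the theory of rigid elements \cite{W}, \cite{AEJ}, \cite{E}, he extended the theorem of \cite{BT} to arbitrary fields. He also proved Theorem~\ref{thm:level} for groups with two generators when $N$ is at least
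$$
\mathbf N(n)=2(6p^{3n-2}-7)(n-1)+6n-5
$$
\cite[Theorem 3]{To1}. For $p=3$ and $n=2$ this is $965$, in place of $3$. His description of general c-groups, and his recipes for inertia and decomposition groups, are stated with lifts to the level $\mathbf N(6n-5)$ and with the corresponding roots of unity \cite[Theorem 1]{To1}, \cite{To2}. Both papers say that these bounds are not expected to be optimal. The case $n=1$ of Theorems~\ref{thm:level} and \ref{thm:nolift}, and the case $g=1$ of Theorem~\ref{thm:rel}, are contained in this work of Topaz.

Our method is closer to Pstr\k{a}gowski's proof of the elementary type conjecture \cite{Ps}. He attaches a valuation topology to an indecomposable direct summand of mod $p$ Milnor K-theory with finite-dimensional degree one part. His proof uses the Hales--Jewett theorem (through \cite{Tu}) and the criterion of Kowalsky--D\"urbaum, and he then passes to a maximal compatible valuation. All three ingredients appear below, and \cite[Theorem 2.1]{Ps} is the mod $p$ counterpart of Proposition~\ref{prop:top}. The use of infinitesimals, and the way we recognize a finite intersection of valuation rings, are modeled on Johnson \cite{J}.

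\subsection*{Structure of the proof}

In each theorem the hypothesis provides a Steinberg symbol of finite rank, with values in a finite $p$-group or in $\Z_p$. Such symbols are introduced in Section~\ref{sect:symbols}. In Section~\ref{sect:top} we show that an indecomposable symbol is continuous for the topology of a valuation or of an absolute value. In Section~\ref{sect:red} we improve continuity to vanishing on $1+\m_v$, the only exceptions being Hilbert symbols. For $\Z_p$-valued symbols the radical has infinite index, and this step needs a quadratic iteration.

Section~\ref{sect:galois} translates relations in $\G^c$ into symbols. The theorems are proved in Section~\ref{sect:val}. At finite level we refine the valuation repeatedly. What we carry down to the residue field is the symbol, and not the characters from which it is built. The symbol descends exactly, so that no precision is lost from one refinement to the next.

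\section{Classes of symbols}\label{sect:symbols}

\subsection{Notations}

We write $k_v$ for the residue field of $v$ and $vK$ for its value group. A valuation $w$ \emph{refines} $v$ if $\cO_w\subset\cO_v$. In this case
$$
1+\m_v\subset1+\m_w\subset\cO_w^\times\subset\cO_v^\times .
$$
Refinements of $v$ correspond to valuations of $k_v$. A valuation is \emph{maximal} with a given property if no proper refinement has this property. The intersection of a chain of valuation rings is a valuation ring, whose maximal ideal is the union of the maximal ideals. By Zorn's lemma, this gives all maximal valuations used below.

The valuation rings of $K$ form a closed, hence compact, subset of $\{0,1\}^K$. For fixed $x$ the conditions $x\in\m_v$ and $x\in\cO_v^\times$ are open and closed.

\subsection{Definitions}

Let $M$ be a finite abelian $p$-group or $\Z_p$. A \emph{symbol} is a bimultiplicative map
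$$
\omega:K^\times\times K^\times\to M
$$
such that $\omega(x,1-x)=0$ for $x\ne0,1$. Recall that symbols are skew-symmetric, satisfy $\omega(x,x)=\omega(x,-1)$, and vanish if $K$ is finite \cite{Mi}.

Put $\chi(x):=\omega(x,\cdot)$ and let $A=A_\omega$ be the $\Z_p$-submodule of $\Hom(K^\times,M)$ generated by $\chi(K^\times)$. It carries a nondegenerate skew-symmetric form with
$$
\la\chi(x),\chi(y)\ra=\omega(x,y).
$$
The group $T=\ker\chi$ is the \emph{radical} of $\omega$.

\begin{defn}
A symbol $\omega$ is

$\bullet$ \emph{of finite rank} if $A$ is finitely generated;

$\bullet$ \emph{tame at $v$} if $\chi(1+\m_v)=0$;

$\bullet$ \emph{decomposable} if $A$ is an orthogonal direct sum of nonzero submodules $A_1,A_2$ such that, writing $\chi=\chi_1+\chi_2$, both pairings $\omega_i(x,y)=\la\chi_i(x),\chi_i(y)\ra$ are symbols.
\end{defn}

In the last case $\omega=\omega_1+\omega_2$ and $A_{\omega_i}=A_i$. If $\omega$ has finite rank then $A$ is compact in the $p$-adic topology and $\chi(K^\times)$ is dense in it. For finite $M$ the module $A$ is then finite, and for $M=\Z_p$ it is free.

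\subsection{First properties}

The next lemma is known (see \cite{To1}, \cite{To2}).

\begin{lemm}\label{lemm:easy}
Let $v$ be a valuation of $K$.
\begin{enumerate}
\item Any $\iota\in I^n_v$ and $\delta\in D^n_v$ form a c-pair. Hence a subgroup of $D^n_v$ whose restriction to $\cO_v^\times$ is cyclic is a c-group.
\item If $n<\infty$ then $I^n_v$ is a free $R_n$-module, and a direct summand of every $R_n$-module containing it.
\item If $n<\infty$ and $vK$ has no nonzero $p$-divisible convex subgroup then the centralizer of $I^n_v$ is $D^n_v$.
\item If $n<\infty$ and $K$ contains the $2p^n$-th roots of unity then $D^n_v\to D^1_v$ is surjective.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) If $x$ and $1-x$ are units then $\iota$ vanishes on both. Otherwise one of $x$, $1-x$, $(x-1)/x$ lies in $1+\m_v$. In each case $(\iota\wedge\delta)(x,1-x)=0$.

(2) The $R_n$-module $vK/p^n$ is flat, so its dual is injective. Over $R_n$, flat, free and injective modules coincide.

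(3) Let $\tau$ centralize $I^n_v$ and let $0\neq x\in\m_v$. If $v(x)\notin p\,vK$ then $\iota(x)=1$ for some $\iota\in I^n_v$, and $\tau(1-x)=(\iota\wedge\tau)(x,1-x)=0$. If $v(x)\in p\,vK$ then, by assumption, there is a $y$ with $0<v(y)<v(x)$ and $v(y)\notin p\,vK$. We have $1-x=(1-y)(1-y')$ with $v(y')=v(y)$, and the first case applies.

(4) Put $G=K^\times/(1+\m_v)$. An element of $G$ killed by $p^{n-1}$ is a root of unity in $k_v$, hence a $p$-th power. Therefore the $p^{n-1}$-th power map $G/G^p\to G/G^{p^n}$ is injective. Now dualize, noting that $-1$ is a $p^n$-th power.
\end{proof}

\section{Symbols and topologies}\label{sect:top}

\subsection{Background}

A \emph{V-topology} on $K$ is the topology of a nontrivial valuation or of a nontrivial absolute value. We use three classical results.

\medskip
\emph{Approximation} \cite[Theorem 4.1]{PZ}. If $\mathcal T_1,\dots,\mathcal T_h$ are distinct V-topologies then $K$ is dense in $\prod_i(K,\mathcal T_i)$.

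\medskip
\emph{Kowalsky--D\"urbaum} \cite[Theorem B.1]{EP}. A nondiscrete Hausdorff field topology is a V-topology iff for every neighborhood $U$ of $0$ there is a neighborhood $W$ of $0$ such that $xy\in W$ implies $x\in U$ or $y\in U$. In particular, the following is a first-order property of a field with a distinguished subset $U$: the sets $cU$, $c\neq0$, form a basis of neighborhoods of $0$ for a V-topology.

\medskip
\emph{Hales--Jewett} \cite{HJ}, in the following form. Let $C\subset K$ be finite, let $m\ge1$, and let $H$ be large in terms of $|C|$ and $m$. For any $x_1,\dots,x_H\in K$ and any coloring of $K$ with $m$ colors there is a monochromatic set $b+Cd$ with
\begin{equation}\label{eqn:hj}
d=\sum_{i\in S}x_i,\qquad b=\sum_{i\notin S}c_ix_i,\qquad
\emptyset\neq S\subset\{1,\dots,H\},\quad c_i\in C.
\end{equation}
In an infinite field the $x_i$ can be chosen, one after another, so that all sums $d$ are nonzero.

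\subsection{Splitting}

\begin{lemm}\label{lemm:split}
Let $\omega$ have finite rank. Assume that $\chi$ is continuous for the supremum of distinct V-topologies $\mathcal T_1,\dots,\mathcal T_h$. Then $\chi=\sum\chi_i$ for unique $\mathcal T_i$-continuous homomorphisms $\chi_i:K^\times\to A$. The module $A$ is the orthogonal direct sum of the closures $A_i$ of their images, and each $\la\chi_i(x),\chi_i(y)\ra$ is a symbol.
\end{lemm}

\begin{proof}
By approximation, and since $A$ is complete, $\chi$ extends uniquely to a continuous homomorphism on $\prod_i(K^\times,\mathcal T_i)$. This gives the $\chi_i$.

Let $S_i\subset A\times A$ be the closure of the set of pairs $(\chi_i(x),\chi_i(1-x))$. Again by approximation,
\begin{equation}\label{eqn:split}
\Big\la\sum_i a_i,\sum_i a_i'\Big\ra=0\quad\text{whenever }(a_i,a_i')\in S_i\text{ for all }i.
\end{equation}
Take $x=ut^{p^m}$, with $m$ large and $t$ close to $0$ for $\mathcal T_i$. In the limit we get $(\chi_i(u),0)\in S_i$. Thus $S_i$ contains $A_i\times0$ and, by symmetry, $0\times A_i$.

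Choosing $(0,0)$ in \eqref{eqn:split} for all indices but one shows that we obtain symbols. Choosing it for all indices but two shows that the $A_i$ are mutually orthogonal. They generate $A$, and the sum is direct because the form is nondegenerate.
\end{proof}

\subsection{Existence of topologies}

\begin{prop}\label{prop:top}
If $\omega$ has finite rank then $\chi$ is continuous for the supremum of finitely many V-topologies. If $\omega$ is also nonzero and indecomposable then one V-topology suffices.
\end{prop}

\begin{proof}
The second claim follows from the first and Lemma~\ref{lemm:split}. We begin with finite $A$. By induction on $|A|$ we may assume that $\omega$ is nonzero and indecomposable. In particular, $K$ is infinite.

Let $L$ be a $|K|^+$-saturated elementary extension of $K$, in the language of fields with predicates for the fibers of $\chi$. The homomorphism $\chi$ and the symbol $\omega$ extend to $L$, with the same $A$. The extension is indecomposable, since a decomposition would restrict to $K$. In this proof $T$ denotes the kernel of $\chi$ on $L^\times$. For finite sets $\{0,1\}\subset C\subset K$ put
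$$
U_C:=\{x\in L\mid 1+Cx\subset T\},\qquad J:=\bigcap_CU_C.
$$
Clearly, $KJ\subset J$ and $1\notin J$.

\medskip
1. \emph{If $z\in aT+(1-a)T$ for all $a\in K\setminus\{0,1\}$ then $z\in T$.}

Notice that $a/(a-1)$ runs through $K\setminus\{0,1\}$. If $z=0$ then $\chi(a/(a-1))=0$ for all $a$, which is impossible. Put $\gamma=\chi(z)$. Dividing $z=at+(1-a)t'$ by $z$, and using $\la\gamma,\gamma\ra=\la\gamma,\chi(-1)\ra$, we get
$$
0=\la\chi(a)-\gamma,\chi(1-a)-\gamma\ra=\la\gamma,\chi(a/(a-1))\ra.
$$
Hence $\gamma=0$.

\medskip
2. \emph{The set $J$ is closed under addition and multiplication.}

For $x,y\in J$ and $a\in K\setminus\{0,1\}$ we have
\begin{align*}
1+x+y&=a\Big(1+\frac xa\Big)+(1-a)\Big(1+\frac y{1-a}\Big),\\
1+xy&=a\Big(1+\frac xa\Big)(1+y)+(1-a)\Big(1-\frac{x+ay}{1-a}\Big).
\end{align*}
By Step 1, the first identity gives $1+J+J\subset T$. Since $KJ\subset J$, we get $J+J\subset J$. The second identity now gives $JJ\subset J$ in the same way.

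Thus $R:=\{x\in L\mid xJ\subset J\}$ is a ring containing $K$, and $J$ is a proper ideal of $R$. By saturation, there is a $C_0$ such that $1+xy\in T$ for all $x,y\in U:=U_{C_0}$. Since $KJ\subset U$, it follows that $U\subset R$.

\medskip
3. \emph{We have $J\neq0$. There is a finite $B\subset K$ such that every $x\in L$ satisfies $x+b\ne0$ and $(x+b)^{-1}\in R$ for some $b\in B$.}

Given $C$ and $x\in L$, color $y\in K$ by $\chi(x+y)$, with an extra color if $x+y=0$. By Hales--Jewett there is a monochromatic set $b+Cd$, where $(b,d)$ belongs to a finite subset of $K\times K^\times$ independent of $x$. The set $b+Cd$ has at least two points, so its color is not the extra one. Hence
$$
0\ne d/(x+b)\in U_C.
$$
By saturation, $J\neq0$. The case $C=C_0$ gives $B$.

\medskip
4. \emph{The ring $R$ is a finite intersection of nontrivial valuation rings.}

Let $x\in L$ be integral over $R$ and choose $b$ as in Step 3. An integral equation for $x+b$ shows that $x+b\in R[(x+b)^{-1}]=R$. So $R$ is integrally closed in $L$, and it is the intersection of the minimal valuation rings of $L$ containing it. These are nontrivial, since $R$ is not a field.

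Suppose that there are distinct minimal rings $\cO_b$, indexed by $b\in B$. They are pairwise incomparable, so $\bigcap_b\cO_b$ maps onto the product of their residue fields \cite[Theorem 3.2.7]{EP}. Choose $x$ such that $x+b$ lies in the maximal ideal of $\cO_b$ for every $b\in B$. This contradicts Step 3. Hence $R=\cO_1\cap\dots\cap\cO_h$ with $h<|B|$.

\medskip
5. For $0\neq x\in J$ we have $\chi(1+xR)=0$. So $\chi$ is continuous on $L^\times$ for the supremum of the topologies of the $\cO_i$. By Lemma~\ref{lemm:split} and indecomposability, it is continuous for one of them, say that of $\cO_1$. Then $U$ is a neighborhood of $0$ contained in $\cO_1$, and the sets $cU$, $c\in L^\times$, form a basis of neighborhoods of $0$.

The set $U$ is definable over $K$. By Kowalsky--D\"urbaum, the sets $c(U\cap K)$, $c\in K^\times$, therefore define a V-topology on $K$. Since $\chi(1+U)=0$, the homomorphism $\chi$ is continuous for it. This settles the case of finite $A$.

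\medskip
6. Now let $M=\Z_p$. The module $A$ is the projective limit of its finite quotients
$$
A^{(m)}=A/\{a\mid\la a,A\ra\subset p^m\Z_p\},
$$
which are the modules of the symbols $\omega\bmod p^m$. Let $\Sigma_m$ be the finite set of V-topologies for which $K^\times\to A^{(m)}$ has a nonzero component in Lemma~\ref{lemm:split}. Uniqueness of the components gives $\Sigma_m\subset\Sigma_{m+1}$. Since $A^{(m)}$ is a direct sum of $|\Sigma_m|$ nonzero $p$-groups, $|\Sigma_m|\le\rk(A)$. So $\bigcup_m\Sigma_m$ is finite, and $\chi$ is continuous for its supremum.
\end{proof}

\section{Reductions}\label{sect:red}

Throughout this section $\omega$ is a symbol of finite rank.

\subsection{Rank 1 case}

\begin{lemm}\label{lemm:rk1}
Let $\chi$ be continuous for a nontrivial valuation $v$ with $vK\subset\R$. If $vK$ is dense or $k_v$ is infinite then $\omega$ is tame at $v$.
\end{lemm}

\begin{proof}
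Reducing $\omega$ modulo powers of $p$, we may assume that $A$ is finite. Put $\beta(y)=\chi(1-y)$ for $y\in\m_v$ and suppose that $\beta\neq0$. By continuity,
$$
\lambda:=\sup\{v(y)\mid y\in\m_v,\ \beta(y)\ne0\}
$$
is finite and positive. The map $\beta$ is additive on $\mathfrak a=\{y\mid v(y)>\lambda/2\}$, because
$$
\frac{(1-y)(1-y')}{1-y-y'}=1+\frac{yy'}{1-y-y'}.
$$
Choose $z$ with $v(z)>3\lambda/4$ and $\beta(z)\neq0$. We will show that the homomorphism $\psi(x):=\la\beta(z),\chi(x)\ra$ vanishes, contrary to nondegeneracy.

The Steinberg relations for $y$ and $y+z$ give
\begin{equation}\label{eqn:psi}
\psi(y)=0\quad\text{if }y\in\mathfrak a\setminus\{0,-z\}\text{ and }\chi(y+z)=\chi(y).
\end{equation}
There are arbitrarily long sequences $x_1,\dots,x_H$ such that all sums $d$ in \eqref{eqn:hj} satisfy $0\le v(d)\le\lambda/8$. If $vK$ is dense, take distinct small positive values $v(x_i)$. If $k_v$ is infinite, lift a sequence with nonzero sums from $k_v$.

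Let $0\le v(c)\le\lambda/8$. Apply Hales--Jewett to $C=\{0,1,c\}$ and the coloring $\chi$, with an extra color for $0$. We obtain a nonzero $b\in\cO_v$ and a sum $d$ with
$$
\chi(b)=\chi(b+d)=\chi(b+cd).
$$
Both $y=zb/d$ and $y=zb/(cd)$ have value at least $v(z)-\lambda/4>\lambda/2$, and both satisfy the conditions of \eqref{eqn:psi}. Hence $\psi(c)=0$. If $vK$ is dense then these $c$ generate $K^\times$ and we are done.

If $vK$ is discrete, we have shown that $\psi(\cO_v^\times)=0$, and it remains to find a uniformizer in $\ker\psi$. Since $\psi(z)=0$, we may assume that $z\in\m_v^2$. The group $(1+\m_v)/(1+\m_v^2)$ is infinite and $A$ is finite, so some uniformizer $\pi$ has $\chi(1-\pi)=0$. The Steinberg relation for $(1-z)/(1-\pi)$ gives $\psi(z-\pi)=0$.
\end{proof}

\subsection{Infinite rank case}

\begin{lemm}\label{lemm:rkinf}
Let $\chi$ be continuous for a nontrivial valuation $v$ which has no coarsening of rank one. Then $\omega$ is tame at a nontrivial coarsening of $v$.
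\end{lemm}

\begin{proof}
The assumption means that every finite subset of $vK$ lies in a proper convex subgroup. In particular, for $0\ne z\in\m_v$ the set $\bigcap_jz^j\cO_v$ is the maximal ideal of a nontrivial coarsening. If $A$ is finite then $\chi(1+z\cO_v)=0$ for some such $z$, and the lemma follows.

Let $M=\Z_p$. The module $A$ is generated by finitely many $\chi(x)$. Replacing $v$ by a nontrivial coarsening, which has the same topology, we may assume that $\chi(\cO_v^\times)$ generates $A$. By nondegeneracy, there is an $e\ge0$ such that for all $j\ge0$
$$
\la a,A\ra\subset p^{j+e}\Z_p\ \Longrightarrow\ a\in p^jA.
$$
We claim that for $z\in\m_v$ and $c>e$
\begin{equation}\label{eqn:newton}
\chi(1+z\cO_v)\subset p^cA\ \Longrightarrow\ \chi(1+z^2\cO_v)\subset p^{c+1}A.
\end{equation}
Let $x,y\in z\cO_v$ be nonzero. From
$$
\frac{1-x}{1-xy}+x\,\frac{1-y}{1-xy}=1
$$
we obtain
$$
\omega(1-xy,x)=\omega\Big(\frac{1-x}{1-xy},\frac{1-y}{1-xy}\Big)\in p^{2c}\Z_p.
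$$
The same holds for the pair $ux,\,y/u$, where $u\in\cO_v^\times$. Subtracting, we find $\omega(1-xy,u)\in p^{2c}\Z_p$ for all units $u$. Hence $\chi(1-xy)\in p^{2c-e}A$, which proves \eqref{eqn:newton}.

By continuity, some nonzero $z\in\m_v$ satisfies the hypothesis of \eqref{eqn:newton} with $c=e+1$. Iterating, we see that $\chi$ vanishes on $1+\bigcap_jz^j\cO_v$.
\end{proof}

\subsection{Checking tameness}

Let $E\neq\C$ be a local field and $\mu(E)$ its finite group of roots of unity. By Moore's theorem \cite[Theorem 3.1]{Mo} (see also \cite[Appendix]{Mi}), every continuous symbol on $E$ with values in $M$ is the Hilbert symbol $E^\times\times E^\times\to\mu(E)$ followed by a homomorphism $\mu(E)\to M$.

\begin{prop}\label{prop:tame}
Let $\omega$ be a nonzero indecomposable symbol of finite rank. Then at least one of the following holds:

$\bullet$ $\omega$ is tame at a nontrivial valuation;

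$\bullet$ $M$ is finite, $K$ is dense in a field $E$ which is $\R$ or a finite extension of $\Q_p$, and $\omega$ factors through the Hilbert symbol of $E$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:top}, $\chi$ is continuous for a V-topology. Lemmas~\ref{lemm:rk1} and \ref{lemm:rkinf} leave only the case when the completion $E$ is a local field. Then $\chi$ extends continuously to $E^\times$, and $\omega$ extends to a continuous symbol on $E$.

Since $A$ is totally disconnected, $E\neq\C$. By Moore's theorem, $\omega$ comes from a nonzero homomorphism $\mu(E)\to M$. Thus $M$ is finite and ${\rm char}(E)\ne p$. If $E$ is nonarchimedean of residue characteristic $\neq p$ then its group of principal units is $p$-divisible, and $\omega$ is tame.
\end{proof}

\section{Galois theory}\label{sect:galois}

\subsection{Commuting pairs}

Let $n<\infty$, let ${\rm char}(K)\neq p$, and let $K$ contain the $2p^n$-th roots of unity. After a choice of a primitive $p^n$-th root of unity, Kummer theory identifies $\G/\Phi$ with $\G^a_n$. Two elements form a c-pair iff they have commuting lifts to $\G^c_n$ \cite[Fact 1.2]{To2}. Since $\G^c_1$ is a canonical quotient of $\G^c_n$, the group $\G^c_n$ also determines which pairs are c-pairs modulo $p$. So the last sentence of Theorem~\ref{thm:nolift} follows from its part (2).

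\subsection{Products of commutators}

Now let $K$ be as in Theorem~\ref{thm:rel}, so that $\G/[\G,\G]=\G^a=\Hom(K^\times,\Z_p)$. The following is standard.

\begin{lemm}\label{lemm:galois}
One has $\prod_i[\tilde\sigma_i,\tilde\tau_i]=1$ in $\G^c$ iff $\sum_i\sigma_i\wedge\tau_i$ is a symbol.
\end{lemm}

\begin{proof}
The group $\G^a$ is a product of copies of $\Z_p$. Hence, for finite $m$,
$$
H^2(\G^a,R_m)=\Lambda^2(K^\times/K^{\times p^m}).
$$
Taking commutators in central extensions identifies this group with the continuous alternating forms on $\G^a$. Up to sign, $x\wedge y$ becomes the form $(\sigma,\tau)\mapsto(\sigma\wedge\tau)(x,y)$.

Let $Y$ be the kernel of $\G^c\to\G^a$. In the exact sequence
$$
0\to\Hom_{\rm cont}(Y,R_m)\to H^2(\G^a,R_m)\to H^2(\G,R_m)
$$
a character $\varphi$ is sent, up to sign, to the form $\varphi([\tilde\sigma,\tilde\tau])$. The last group embeds into $H^2(K,R_m)$, which is $K_2(K)/p^m$ by the theorem of Merkurjev--Suslin \cite{MS}. So the forms coming from characters of $Y$ are generated by the elements $x\wedge(1-x)$. As $m$ varies, these characters separate the points of $Y$.
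\end{proof}

\section{Valuations}\label{sect:val}

\subsection{Refinements}

\begin{lemm}\label{lemm:key}
Let $v$ be a valuation, $U=\cO_v^\times$, $N<\infty$, and let $Z\subset\Hom(U,R_N)$ be a finite noncyclic subgroup. Let $p^aR_N$ be the group generated by the values of $Z$, and let $b$ be the least integer such that $Z$ is noncyclic modulo $p^{b+1}$. Assume that

$\bullet$ $a+b<N$;

$\bullet$ there is a $\sigma\in Z$ with $\sigma(U)=p^aR_N$ such that, for all $\tau\in Z$, the pairing $\sigma\wedge\tau$ descends to a symbol on $k_v$.

\noindent
Then $v$ has a proper refinement $w$ such that
$$
\tau(y)\equiv0\bmod p^{N-b},\qquad(\tau\wedge\tau')(y,u)=0
$$
for all $\tau,\tau'\in Z$, $y\in1+\m_w$ and $u\in U$.
\end{lemm}

\begin{proof}
Choose any $u_0\in U$ such that $\sigma(u_0)$ generates $p^aR_N$. Then
$$
Z=R_N\sigma\oplus Z_0,\qquad Z_0:=\{\tau\in Z\mid\tau(u_0)=0\},
$$
and the sum remains direct modulo every power of $p$. It follows that the values of $Z_0$ generate $p^bR_N$, and that $a\le b$. For $\tau\in Z_0$ we have
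\begin{equation}\label{eqn:u0}
(\sigma\wedge\tau)(u_0,y)=\sigma(u_0)\tau(y).
\end{equation}
Consider the symbol $\omega=(\sigma\wedge\tau)_{\tau\in Z}$ on $k_v$, with values in a finite power of $R_N$. It has finite rank. It is nonzero by \eqref{eqn:u0}, since $a+b<N$.

We claim that $\omega$ is indecomposable. A decomposition would give subgroups $U_1,U_2$, not contained in the radical, with $U=U_1U_2$ and $\omega(U_1,U_2)=0$. Since $\sigma(U)$ is a cyclic $p$-group, we may choose $u_0$ in one of them, say in $U_1$. By \eqref{eqn:u0}, $p^a\tau(U_2)=0$ for all $\tau\in Z_0$. All values of $\sigma$ are divisible by $p^a$, so $\omega(U_2,U_2)=0$. Thus $U_2$ lies in the radical, a contradiction.

Next we exclude the second case of Proposition~\ref{prop:tame}. As $\omega(-1,-1)=0$, we have $E\neq\R$. Let $E/\Q_p$ be finite, and take a nonzero component $\sigma\wedge\tau$ of $\omega$. It is equivalent to the $q$-th power Hilbert symbol, for a power $q>1$ of $p$ with $\mu_q\subset E$. By density, the quotient of $U$ by its radical is $E^\times/E^{\times q}$, which needs $[E:\Q_p]+2\ge3$ generators. But this quotient is a subquotient of $R_N^2$, a contradiction.

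Hence $v$ has a proper refinement $w$ such that $\omega(y,U)=0$ for all $y\in1+\m_w$. For such $y$ and for $\tau\in Z_0$, formula \eqref{eqn:u0} gives $p^a\tau(y)=0$. Then
$$
\sigma(y)\tau(u)=\sigma(u)\tau(y)=0\qquad(u\in U),
$$
so that $p^b\sigma(y)=0$. This proves the congruence. The second assertion is already known for the pairings $\sigma\wedge\tau$. For $\tau,\tau'\in Z_0$ it follows from $p^a\tau(y)=p^a\tau'(y)=0$.
\end{proof}

\subsection{The optimal level}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
We may assume that $N=2n-1$. Let $F'\subset\G^a_N$ be a c-group reducing to $F$, and suppose first that $F'$ is finite. Choose a valuation $v$ which is maximal with the property
\begin{equation}\label{eqn:adm}
F\subset D^n_v,\qquad(\tau\wedge\tau')(1+\m_v,\cO_v^\times)=0\ \text{ for all }\tau,\tau'\in F'.
\end{equation}
This is possible, since the property holds for the trivial valuation and passes to intersections of chains. All pairings $\tau\wedge\tau'$ descend to symbols on $k_v$.

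Let $Z$ be the restriction of $F'$ to $\cO_v^\times$. Its reduction modulo $p^n$ is $F/(F\cap I^n_v)$. If this group is noncyclic then, in the notation of Lemma~\ref{lemm:key}, $a\le b\le n-1$. Hence $a+b<N$ and $N-b\ge n$. The lemma gives a proper refinement of $v$ satisfying \eqref{eqn:adm}, a contradiction.

Now let $F'$ be arbitrary. For a finite subgroup of $F$, the failure of the conclusion at a given valuation is witnessed by an element of $\m_v$ or by finitely many units. So the valuations satisfying the conclusion form a closed set, and we have shown that it is nonempty. By compactness, one valuation $v$ serves all finite subgroups of $F$. Then $F\subset D^n_v$, and $F/(F\cap I^n_v)$ is locally cyclic of bounded exponent, hence cyclic.

The last assertion of the theorem is Example~\ref{exam:sharp}.
\end{proof}

\begin{rem}
For a closed c-group in $\G^a$ these closed sets of valuations decrease with $n$. A point of their intersection is a valuation as in the theorem of \cite{BT}.
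\end{rem}

\begin{nota}\label{nota:mon}
Let $K=k(s,s')$. Let $v$ be the valuation which is trivial on $k$ and sends $s,s'$ to the standard basis of $\Z^2$, ordered lexicographically. Every $x\in K^\times$ has a unique expression
$$
x=x_0\,s^{\iota(x)}s'^{\,\iota'(x)}\,u,\qquad x_0\in k^\times,\quad u\in1+\m_v.
$$
Then $\iota,\iota'\in I_v$. We extend characters of $k^\times$ to elements of $D_v$ by evaluating them on $x_0$.
\end{nota}

\begin{exam}\label{exam:sharp}
Let $n\ge2$ and $k=\C(t)$. Denote by $\alpha$ and $\beta$ the orders of vanishing at $t=0$ and $t=1$. By Lemma~\ref{lemm:easy}(1),
$$
\sigma=\iota+p^{n-1}\alpha,\qquad\tau=\iota'+p^{n-1}\beta
$$
form a c-pair modulo $p^{2n-2}$. They even generate a free module of rank $2$.

Suppose that their span modulo $p^n$ satisfies the conclusion of Theorem~\ref{thm:level}, and let $w$ be the restriction of the resulting valuation to $k$. On $k^\times$ we have $\sigma=p^{n-1}\alpha$ and $\tau=p^{n-1}\beta$. So, modulo $p$, the characters $\alpha,\beta$ lie in $D^1_w$ and generate a cyclic group on $\cO_w^\times$. By Lemma~\ref{lemm:easy}(1) they form a c-pair modulo $p$. But $(\alpha\wedge\beta)(t,1-t)=1$.
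\end{exam}

\subsection{Inertia and decomposition groups}

Here $n<\infty$.

\begin{prop}\label{prop:center}
Let $I\subset D\subset\G^a_n$. Assume that $I$ is the center of $D$, that $D$ is the centralizer of $I$, and that $I$ is free. Let $v$ be maximal with $D\subset D^n_v$. Then $I^n_v\subset I$, and at least one of the following holds:

$\bullet$ $I=I^n_v$ and $D=D^n_v$;

$\bullet$ the restriction of $D$ to $\cO_v^\times$ is cyclic modulo $p$.
\end{prop}

\begin{proof}
The group $I^n_v$ centralizes $D$, and in particular $I$. So it lies in $D$, and hence in $I$. If $I=I^n_v$ then $D\supset D^n_v$, and we are in the first case.

Otherwise $I/I^n_v$ is a nonzero free module, by Lemma~\ref{lemm:easy}(2). So there is a $\sigma\in I$ with $\sigma(\cO_v^\times)=R_n$. Suppose that the second case fails. Then there is a $\tau\in D$ such that $\sigma,\tau$ are linearly independent modulo $p$ on $\cO_v^\times$.

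Let $Z\subset D$ be a finite subgroup containing $\sigma,\tau$. Let $w$ be maximal among the refinements of $v$ with $Z\subset D^n_w$. If $\sigma,\tau$ were independent modulo $p$ on $\cO_w^\times$ then Lemma~\ref{lemm:key}, with $N=n$ and $a=b=0$, would contradict the maximality of $w$. So they are dependent.

These conditions on $w$ are closed. By compactness, $v$ has a refinement $w$ such that $D\subset D^n_w$ and $\sigma,\tau$ are dependent modulo $p$ on $\cO_w^\times$. Then $w\neq v$, contrary to the choice of $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nolift}]
(1) The condition is necessary by Lemma~\ref{lemm:easy}(1) and (4). Conversely, let $\tau_1,\tau_2$ centralize $\sigma$ and fail to be a c-pair modulo $p$. Choose $v$ maximal with
$$
\sigma\in D^n_v,\qquad\tau_i\bmod p\in D^1_v,\qquad
(\sigma\wedge\tau_i)(1+\m_v,\cO_v^\times)=0\qquad(i=1,2).
$$
Then $D^1_v$ is not a c-group. Suppose that $\sigma\notin I^n_v$. On $U=\cO_v^\times$ we can write $\sigma=p^c\sigma_0$, where $c<n$ and $\sigma_0:U\to R_{n-c}$ is surjective.

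Let $Z\subset\Hom(U,R_{n-c})$ be generated by $\sigma_0,\tau_1,\tau_2$. The $R_{n-c}$-valued pairings $\sigma_0\wedge\tau_i$ descend to symbols on $k_v$, since multiplication by $p^c$ embeds $R_{n-c}$ into $R_n$. By Lemma~\ref{lemm:easy}(1), $Z$ is noncyclic modulo $p$. Apply Lemma~\ref{lemm:key} with $N=n-c$ and $a=b=0$. It gives a proper refinement $w$ such that $Z$ vanishes on $1+\m_w$. Then $w$ satisfies the three conditions above, a contradiction.

\medskip
(2) Let $v$ be visible. By Lemma~\ref{lemm:easy}, we only have to show that the center of $D^n_v$ is $I^n_v$. Since $I^n_v$ is a direct summand of the center, it suffices to treat central elements of order $p$. Such an element has the form $p^{n-1}\sigma$ with $\sigma\in D^1_v$. By Lemma~\ref{lemm:easy}(4), $\sigma$ is central in $D^1_v$. Hence $\sigma\in I^1_v$ and $p^{n-1}\sigma\in I^n_v$.

Conversely, let $I\subset D$ satisfy the stated conditions. The second case of Proposition~\ref{prop:center} would make $D$ a c-group modulo $p$. So $I=I^n_v$ and $D=D^n_v$. Coarsen $v$ by the largest $p$-divisible convex subgroup of $vK$. This does not change $I^n_v$. By Lemma~\ref{lemm:easy}(3), the new decomposition group is the centralizer of $I$, that is, $D$. If $\sigma$ is central in $D^1_v$ then $p^{n-1}\sigma$ is central in $D$, so $\sigma\in I^1_v$. Finally, $D^1_v\neq I^1_v$, because $D^1_v$ is not a c-group. Thus $v$ is visible.

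\medskip
(3) A maximal c-group is its own centralizer, so Proposition~\ref{prop:center} applies with $I=D=F$. In both cases the free submodule $F/I^n_v$ of $\Hom(\cO_v^\times,R_n)$ is cyclic modulo $p$. Multiplication by $p^{n-1}$ shows that a basis of this module remains independent modulo $p$. Hence its rank is at most one.
\end{proof}

\subsection{Relations of finite length}

Let $K$ be any field and $\omega\neq0$ a $\Z_p$-valued symbol of finite rank. Then $A$ is a submodule of $\G^a=\Hom(K^\times,\Z_p)$, its form is alternating, and
$$
a(y)=\la a,\chi(y)\ra\qquad(a\in A,\ y\in K^\times).
$$
Choose $v$ maximal such that $\omega$ is tame at $v$. Then $A\subset D_v$. Let $B\subset A$ be the submodule generated by $\chi(\cO_v^\times)$ and $\bar\omega$ the symbol induced on $k_v$. We have $A_{\bar\omega}=B/(B\cap B^\perp)$.

\begin{lemm}\label{lemm:descent}
Either $\rk(B)<\rk(A)$, or $A_{\bar\omega}=B$ and $\bar\omega$ is decomposable.
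\end{lemm}

\begin{proof}
Suppose that the ranks are equal. Then $B^\perp=0$, so $A_{\bar\omega}=B\neq0$. If $\bar\omega$ is indecomposable then Proposition~\ref{prop:tame} gives a proper refinement $w$ of $v$ with $\chi(1+\m_w)\subset B^\perp=0$. This contradicts the choice of $v$.
\end{proof}

\begin{prop}\label{prop:rel}
Let $\omega\ne0$ be a $\Z_p$-valued symbol of finite rank on an arbitrary field $K$.
\begin{enumerate}
\item The symbol $\omega$ is a finite sum of terms $\iota\wedge\delta$, with $\iota\in I_w$, $\delta\in D_w$ and varying $w$.
\item There exist $w$, $\iota\in A\cap I_w$ and $\delta\in A\cap D_w$ with $\la\iota,\delta\ra\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $\rk(A)$, for all fields at once.

(1) By Lemma~\ref{lemm:descent}, $\bar\omega$ is a sum of at most two symbols of smaller rank. Hence $\bar\omega=\sum\bar\iota_j\wedge\bar\delta_j$, where the terms belong to valuations of $k_v$, that is, to refinements $w_j$ of $v$. Since $vK$ is torsion free, ${\rm Ext}(vK,\Z_p)=0$. So the characters $\bar\iota_j,\bar\delta_j$ extend from $\cO_v^\times$ to $K^\times$. The extensions satisfy $\iota_j\in I_{w_j}$ and $\delta_j\in D_{w_j}$.

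The difference $\omega'=\omega-\sum\iota_j\wedge\delta_j$ vanishes on $\cO_v^\times\times\cO_v^\times$. Expressing the form on $A$ in a basis, we can write
$$
\omega'=\sum_{i<j}c_{ij}f_i\wedge f_j,\qquad c_{ij}\in\Z_p,
$$
where the $f_i$ form a basis of a finitely generated submodule $P\subset D_v$. As $P/(P\cap I_v)$ is torsion free, we may assume that $f_1,\dots,f_m$ is a basis of $P\cap I_v$. The other $f_i$ are linearly independent on $\cO_v^\times$. Hence $c_{ij}=0$ for $m<i<j$, and $\omega'$ has the required form.

(2) If $\rk(B)<\rk(A)$, take $w=v$, a nonzero $\iota\in B^\perp$, and any $\delta\in A$ with $\la\iota,\delta\ra\neq0$. Otherwise $\bar\omega=\bar\omega_1+\bar\omega_2$ and $B=B_1\oplus B_2$. The induction hypothesis for $\bar\omega_1$ gives elements $\iota,\delta\in B_1\subset A$ and a valuation of $k_v$. Let $w$ be the corresponding refinement of $v$. For $a\in B_1$ and $y\in\cO_v^\times$ the value $a(y)$ is the pairing of $a$ with the $B_1$-component of $\chi(y)$. Therefore $\iota\in I_w$ and $\delta\in D_w$.
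\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rel}]
By Lemma~\ref{lemm:galois}, condition (1) says that $\omega$ is a symbol. Each of (2) and (3) implies this, by Lemma~\ref{lemm:easy}(1).

Conversely, let $\omega$ be a nonzero symbol. Then $A\subset F$, so $\rk(A)\le2g$. Proposition~\ref{prop:rel}(1) gives (2). To prove (3), take $\iota,\delta$ from Proposition~\ref{prop:rel}(2) and consider the symbol
$$
\omega'=\la\iota,\delta\ra\,\omega-\iota\wedge\delta.
$$
It is induced by the form
$$
(a,a')\mapsto\la\iota,\delta\ra\la a,a'\ra-\la\iota,a\ra\la\delta,a'\ra+\la\iota,a'\ra\la\delta,a\ra
$$
on $A$, whose kernel contains $\iota$ and $\delta$. Thus $A_{\omega'}\subset A$ has rank at most $\rk(A)-2$. After at most $g$ such steps we reach zero. Absorbing scalars into the $\delta_j$, and adding zero terms if necessary, we obtain (3).

The last assertion of the theorem is the following example.
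\end{proof}

\begin{exam}
Let $k=\C(x,y)$. Apply the construction of \ref{nota:mon} to the coordinates $x,y$, and then to $x-1,y-1$. We get two independent valuations of $k$, with c-pairs $\iota_1,\delta_1$ and $\iota_2,\delta_2$. On $K=k(s,s')$, with $\iota,\iota'$ as in \ref{nota:mon}, put
$$
\omega_1=p^{-1}(p\iota_1+\iota)\wedge(p\delta_1-\iota'),\qquad
\omega_2=p^{-1}(p\iota_2+\iota)\wedge(p\delta_2+\iota').
$$
Both satisfy the Steinberg relation, and their sum
$$
\omega=(p\iota_1+\iota)\wedge(\delta_1+\delta_2)+(\iota_2-\iota_1)\wedge(p\delta_2+\iota')
$$
is a relation with $g=2$.

Suppose that $\omega=\rho_1+\rho_2$, where each $\rho_i$ is the wedge of a c-pair in $\G^a$. Let $V$ be the $\Q_p$-span of the four factors of $\omega_1,\omega_2$. Since $\omega$ has rank $4$, we have $\rho_i\in\Lambda^2V$. Restriction to $k$ identifies $V$ with the span of $\iota_1,\delta_1,\iota_2,\delta_2$. By the approximation argument of Lemma~\ref{lemm:split}, a symbol in these four characters has no terms mixing the indices $1$ and $2$. So each $\rho_i$ is a combination of $\omega_1$ and $\omega_2$. Having rank at most $2$, it is a multiple of one of them. Hence $\{\rho_1,\rho_2\}=\{\omega_1,\omega_2\}$. This is impossible, because $\omega_2(s,s')=1/p$.
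\end{exam}

\end{document}
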